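\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\SetAlgorithmName{Auction}{Auction}{Auction}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Up}{\mathrm{Up}}
\newcommand{\Down}{\mathrm{Down}}

\title{Tight Efficiency Guarantees in Combinatorial Auctions with Budgets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study liquid welfare in combinatorial auctions with $m$ items, arbitrary valuations and private budgets. Dobzinski and Paes Leme asked whether this objective can be approximated well under incentive constraints. Lu and Xiao obtained a constant ratio for one divisible good, and later guarantees for several items exclude complements. We answer the question for two standard incentive notions. When types are drawn independently from known distributions, we design a Bayesian incentive compatible auction with ratio $\frac{e}{e-1}\approx1.582$ for all valuation functions, and we prove that no smaller ratio is possible. For universally truthful auctions, we show that the best ratio is $\sqrt m$ up to a factor $m^{o(1)}$. This lower bound holds even with known independent distributions, equal public budgets and unlimited computation.
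\end{abstract}

\section{Introduction}
A seller offers $m$ items to $n$ agents. Agent $i$ has a monotone valuation $v_i$ on bundles, with $v_i(\emptyset)=0$, and a budget $B_i>0$. The pair $t_i=(v_i,B_i)$ is her \emph{type}. Given reported types, an auction hands out disjoint bundles $x_1,\dots,x_n$ and collects non-negative payments. Utility is value minus payment, or $-\infty$ if the payment is above the budget, and agents maximize expected utility. An auction is \emph{budget feasible} if nobody is ever charged more than her reported budget. It is \emph{universally truthful} if it is a distribution over deterministic auctions in which truthful reporting is a dominant strategy. A \emph{product prior} draws the types independently from known distributions $\mu_1,\dots,\mu_n$ of finite support. Under such a prior, agents report types in these supports, and an auction is \emph{Bayesian incentive compatible} (BIC) if truthful reporting maximizes each agent's expected utility when the others are truthful.

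Without budgets, the VCG auction maximizes social welfare for all valuations. With budgets, social welfare has no good truthful approximation, and Dobzinski and Paes Leme~\cite{DPL} proposed to measure efficiency by the \emph{liquid welfare}
\[
\overline W(\mathbf x)=\sum_i \bar v_i(x_i),\qquad \bar v_i(S)=\min\{v_i(S),B_i\}.
\]
We write $OPT$ for its maximum over all allocations. An auction has ratio $\rho$ under a prior if $\rho\,\E[\overline W(\mathbf x)]\ge\E[OPT]$. It has prior-free ratio $\rho$ if the same holds for each fixed type profile. As in~\cite{LX15,FLP}, the cap is applied to the realized bundle, before any expectation is taken.

For one divisible good, Lu and Xiao~\cite{LX15} gave a universally truthful auction with ratio $34$ for private budgets and arbitrary valuations. They also obtained the ratio $1.618$ for public budgets and linear valuations. Their first result suggests that a constant factor might be all that budgets ever cost, and combinatorial auctions were posed as an open problem in~\cite{DPL}. Fotakis, Lotidis and Podimata~\cite{FLP} treated fractionally subadditive (XOS) valuations, with a prior-free ratio of $O(\log m)$ and a constant ratio under product priors. These auctions post item prices, and their analysis requires the absence of complements. Is there an auction that, like VCG, works for every valuation?

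\subsection{Our Results and Techniques}
The answer depends on the incentive notion. Our main result is positive.
\begin{itemize}
\item For every product prior, with arbitrary valuations and private budgets, there is a budget feasible BIC auction with ratio $\frac e{e-1}$. This constant is optimal (Theorem~\ref{thm:bayes}).
\item Universally truthful auctions cannot beat the ratio $\sqrt m/2^{O(\sqrt{\log m})}$, even under a product prior with all budgets equal to $1$. A prior-free ratio of $O(\sqrt m)$ is achievable (Theorem~\ref{thm:universal}).
\end{itemize}
Thus the two notions, which both attain optimal welfare when there are no budgets, are separated by a polynomial factor when there are. Neither lower bound restricts computation or communication.

The usual way to make an allocation rule BIC is to let each agent buy a surrogate type, and with it a lottery over bundles~\cite{HKM,BH}. Budgets obstruct this approach. An agent with an enormous value for one bundle prefers a lottery that contains it with tiny probability, even if the lottery is otherwise worthless to her. No affordable price deters her, and her realized liquid value is almost always zero.

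We sell bundles instead, in a separate market for each agent and each profile of the \emph{other} agents. The buyers in this market are the agent's possible types. The supply is the distribution of bundles that the current rule gives her at that profile. Clearing the market changes which type gets which bundle, but leaves the distribution of the other agents' outcomes exactly as it was. We can therefore repair the agents' incentives one at a time, and the losses do not compound. Within a market, a random discount on the buyer's budget yields the factor $1-1/e$.

For universal truthfulness, we encode many mutually exclusive projects in the items, and let each agent rank a sparse random set of them. Some project is acceptable to everyone. However, a deterministic truthful auction must give each agent her favorite option from a menu, and the choices must never conflict. A counting argument shows that two agents are then almost never served together.

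\subsection{Related Work}
Pareto optimality is incompatible with truthfulness in many budgeted settings~\cite{DLN,DHS}. Such results give no bound on approximation. For liquid welfare, a lower bound of $4/3$ for one divisible good appears in~\cite{DPL}, and several divisible items with additive valuations are treated in~\cite{LX17}. Another line of work studies equilibria of simple auctions~\cite{AFGR,KST}, in some cases with the cap applied to expected values.

Our Bayesian auction builds on the idea of changing an agent's input while preserving its distribution, due to Hartline and Lucier~\cite{HL} and extended in~\cite{HKM,BH}. Rearranging an allocation rule along one agent's coordinate also underlies the equivalence theorem of~\cite{GGKMS} for linear utilities. Perturbed budgets were used for market clearing by Budish~\cite{Budish}, and random payments were used to elicit budgets in~\cite{BCMX}. Our calculation of $1-1/e$ follows the primal-dual analysis of online matching~\cite{DJK}. The same constant occurs in assignment without money~\cite{BM,KMRZ}, and our tight example adapts the triangular instances of~\cite{KVV,BM}.

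Encoding projects as intersecting partitions goes back to Nisan's communication lower bound~\cite{Nisan}. Large families of such partitions are studied in~\cite{GKV,AA}. Fotakis, Platanos and Tolias~\cite{FPT} recently constructed them on small ground sets, using cyclic shifts and lattice points in convex position. Lemma~\ref{lem:bundles} is a construction of this kind, for which we claim no novelty. Our use of menus follows the option sets of Barber\`a and Peleg~\cite{BP}. The $O(\sqrt m)$ upper bound is a direct adaptation of~\cite{DNS}.

\section{Bayesian Auctions}
In this section we fix a product prior. We first describe a market for a single agent, and then assemble the auction from such markets.

A \emph{market} $(g,\mu)$ consists of a probability distribution $g$ on bundles, called the supply, and a distribution $\mu$ on types. Both have finite support, and $\cS$ denotes the support of $g$. A buyer has a type $t=(v,B)\sim\mu$ and an independent \emph{multiplier}
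\[
\alpha=1-e^{-r},\qquad r\text{ uniform on }(0,1].
\]
Her options are the bundles in $\cS$ and an exit option $\bot$, whose value and price are zero. At prices $p\in\mathbb R_{\ge0}^{\cS}$, an option $Z$ is \emph{affordable} if $p_Z\le\alpha B$. It is \emph{optimal} if it maximizes $v(Z)-p_Z$ among the affordable options.

A \emph{choice rule} $\sigma$ assigns, measurably, a distribution over options to each pair $(t,\alpha)$. Its \emph{demand} $D_S$ is the overall probability that $S$ is chosen. The pair $(p,\sigma)$ is an \emph{equilibrium} if $\sigma$ chooses only optimal options and, for all $S\in\cS$,
\[
D_S\le g_S,\qquad\text{with equality whenever }p_S>0.
\]

\begin{lemma}\label{lem:exists}
Every market has an equilibrium.
\end{lemma}
\begin{proof}
Take $\bar p$ larger than every budget in the support of $\mu$. For $p\in P=[0,\bar p]^{\cS}$, let $\mathcal D(p)$ be the set of demands of the rules that choose only optimal options at $p$. This set is nonempty and convex.

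We check that $\mathcal D$ has a closed graph. Let $p^k\to p$ and $D^k\to D$, where $D^k\in\mathcal D(p^k)$ is the demand of $\sigma^k$. A subsequence of $(\sigma^k)$ converges weakly in $L^2$ to a choice rule $\sigma$ with demand $D$. For all but finitely many pairs $(t,\alpha)$, no bundle satisfies $p_S=\alpha B$. At such a pair the affordable set is constant near $p$, so an option that is not optimal at $p$ is not optimal at $p^k$ for large $k$. By dominated convergence, the probability that $\sigma^k$ chooses an option that is not optimal at $p$ tends to zero. For $\sigma$ this probability is therefore zero. After changing $\sigma$ on a null set, we get $D\in\mathcal D(p)$.

Let $\Pi$ clip each coordinate to $[0,\bar p]$. By Kakutani's theorem, the correspondence
\[
(p,D)\mapsto\{\Pi(p+D-g)\}\times\mathcal D(p)
\]
on $P\times[0,1]^{\cS}$ has a fixed point. There, $p_S>0$ implies $D_S\ge g_S$, and $p_S<\bar p$ implies $D_S\le g_S$. The case $p_S=\bar p$ cannot occur, since it would give $D_S=0<g_S$.
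\end{proof}

Fix one equilibrium for each market. We define randomized rules $A_0,A_1,\dots,A_n$. On a profile $\mathbf t$, each rule gives every agent a \emph{record} $(S,q,\alpha)$, consisting of a bundle, a price and a multiplier. The rule $A_0$ picks an allocation of maximum liquid welfare, with all prices $0$ and all multipliers $1$. Auction~\ref{auc:bayes} defines the other rules and the final outcome.

\begin{algorithm}[h]
\DontPrintSemicolon
\textbf{Rule $A_i(\mathbf t)$, for $i\ge1$:}\;
\Indp
Let $g$ be the distribution of agent $i$'s bundle in $A_{i-1}(s,\mathbf t_{-i})$, where $s\sim\mu_i$.\;
Let $(p,\sigma)$ be the equilibrium of the market $(g,\mu_i)$, and let $D$ be its demand.\;
Draw a multiplier $\alpha$ and an option $Z\sim\sigma(t_i,\alpha)$.\;
If $Z\ne\bot$, set $S=Z$. Otherwise draw $S$ with probability proportional to $g_S-D_S$.\label{line:bundle}\;
Draw $s\sim\mu_i$ and a run of $A_{i-1}(s,\mathbf t_{-i})$, jointly conditioned on agent $i$'s bundle being $S$. Every agent $j\ne i$ keeps her record from this run.\label{line:run}\;
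Give agent $i$ the record $(S,p_S,\alpha)$ if $Z\ne\bot$, and $(\emptyset,0,1)$ otherwise.\;
\Indm
\textbf{Outcome:} Run $A_n$ on the reports. An agent with record $(S,q,\alpha)$ receives $S$. She pays $q/\alpha$ with probability $\alpha$, and nothing otherwise.\;
\caption{Bayesian Auction for Private Budgets}\label{auc:bayes}
\end{algorithm}

The auction is well defined. When $t_i\sim\mu_i$, the probability of $Z=\bot$ equals $\sum_S(g_S-D_S)$. Hence the distribution in line~\ref{line:bundle} exists whenever some type exits with positive probability. The event conditioned on in line~\ref{line:run} has probability $g_S>0$. Finally, the bundles of $A_i$ are those of a run of $A_{i-1}$, with agent $i$'s bundle possibly withheld. By induction they are disjoint.

\begin{theorem}\label{thm:bayes}
For every product prior, Auction~\ref{auc:bayes} is BIC, budget feasible and individually rational in expectation, and its ratio is at most $\frac e{e-1}$. Conversely, for every $\rho<\frac e{e-1}$ there is a product prior under which no budget feasible BIC auction has ratio $\rho$. In this prior the agents are identically distributed and unit-demand, and all budgets equal $1$.
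\end{theorem}

\subsection{Truthfulness and Budget Feasibility}
Everything rests on the following invariance. The \emph{interim record} of agent $j$ at report $t_j$ is the distribution of her record when the other reports are drawn from the prior.

\begin{lemma}\label{lem:invariance}
Fix $i$ and $\mathbf t_{-i}$, and draw $t_i\sim\mu_i$. The records of the agents other than $i$ have the same joint distribution in $A_i(\mathbf t)$ as in $A_{i-1}(\mathbf t)$. Consequently, for every agent $j$ and report $t_j$, her interim record is the same in $A_0,\dots,A_{j-1}$, and it is the same in $A_j,\dots,A_n$.
\end{lemma}
\begin{proof}
The market does not depend on $t_i$. Line~\ref{line:bundle} selects a given bundle $S$ with total probability $D_S+(g_S-D_S)=g_S$. Given $S$, line~\ref{line:run} makes no use of $t_i$. The two lines together therefore sample agent $i$'s bundle in $A_{i-1}(s,\mathbf t_{-i})$ from its marginal, and then sample the rest of the run conditionally on it. The result is an unconditioned run with $s\sim\mu_i$, which proves the first statement.

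For $j\ne i$, fix $t_j$ and average this statement over the types of the agents other than $i$ and $j$. Since the prior is a product, this shows that passing from $A_{i-1}$ to $A_i$ preserves the interim record of $j$.
\end{proof}

\begin{lemma}\label{lem:bic}
Auction~\ref{auc:bayes} is budget feasible, individually rational in expectation, and BIC.
\end{lemma}
\begin{proof}
When agent $j$'s record $(S,q,\alpha)$ is created in $A_j$, it satisfies $q\le\alpha B_j$ and $q\le v_j(S)$ for her reported type. Later rules copy this record from runs in which her report is unchanged. So her charge is at most $q/\alpha\le B_j$, and her expected payment $q$ is at most her value.

By Lemma~\ref{lem:invariance}, the expected utility of any report of agent $j$ can be computed in $A_j$ instead of $A_n$. Fix $\mathbf t_{-j}$. This fixes the prices $p$, and the distribution of $\alpha$ does not depend on her report. Let her true type be $(v,B)$ and consider any report. If it leads with positive probability to a pair $(Z,\alpha)$ with $p_Z>\alpha B$, then she is charged above her budget with positive probability, and her expected utility is $-\infty$. Otherwise $Z$ is almost surely affordable for her true type, and her expected utility given $(Z,\alpha)$ is $v(Z)-p_Z$. For every $\alpha$, the truthful report maximizes this quantity over affordable options. Averaging over $\alpha$ and $\mathbf t_{-j}$ completes the proof.
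\end{proof}

\subsection{Approximation Ratio Analysis}
A buyer chooses according to $v$, whereas the objective counts $\bar v$. The next lemma bounds the resulting loss in one market. We write $\bar v_t$ for the capped valuation of type $t$.

\begin{lemma}\label{lem:market}
Let $Z$ be the option chosen in an equilibrium of $(g,\mu)$. For every joint distribution of a type $t\sim\mu$ and a bundle $O\sim g$,
\[
\E[\bar v_t(Z)]\ge\Big(1-\frac1e\Big)\E[\bar v_t(O)].
\]
\end{lemma}
\begin{proof}
Fix $t=(v,B)$ and put $U(t)=\E[\bar v_t(Z)-p_Z\mid t]$. An optimal option has price at most $\min\{v(Z),B\}$, so $\bar v_t(Z)-p_Z$ is never negative. We claim that for every $O\in\cS$,
\begin{equation}\label{eq:dual}
U(t)+p_O\ge(1-1/e)\,w,\qquad\text{where }w=\bar v_t(O).
\end{equation}
This is clear if $p_O\ge(1-1/e)w$. Otherwise write $p_O=(1-e^{-r_0})w$ with $0\le r_0<1$. Whenever $r\ge r_0$, we have $p_O\le\alpha w\le\alpha B$, so $O$ is affordable. There are then two cases.
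\begin{itemize}
\item If $v(Z)\ge B$, then $\bar v_t(Z)-p_Z\ge B-\alpha B\ge(1-\alpha)w$.
\item If $v(Z)<B$, then $\bar v_t(Z)-p_Z=v(Z)-p_Z\ge v(O)-p_O\ge(1-\alpha)w$.
\end{itemize}
Hence $U(t)\ge w\int_{r_0}^1e^{-r}\,dr=(e^{-r_0}-e^{-1})w$, and adding $p_O$ gives~\eqref{eq:dual}.

Every bundle with a positive price is sold out, so $\E[p_Z]=\sum_Sp_Sg_S=\E[p_O]$. Thus $\E[\bar v_t(Z)]=\E[U(t)+p_O]$, and the lemma follows from~\eqref{eq:dual}.
\end{proof}

\begin{lemma}\label{lem:ratio}
The expected liquid welfare of Auction~\ref{auc:bayes} is at least $(1-1/e)\,\E[OPT]$.
\end{lemma}
\begin{proof}
Let $V_j^i$ be the expected capped value of agent $j$ in $A_i$ under the prior. Fix $\mathbf t_{-j}$, draw $t_j\sim\mu_j$, and let $O$ be her bundle in $A_{j-1}(\mathbf t)$. Then $O$ is distributed as the supply of her market. Applying Lemma~\ref{lem:market} and averaging over $\mathbf t_{-j}$ gives $V_j^j\ge(1-1/e)V_j^{j-1}$. By Lemma~\ref{lem:invariance}, $V_j^{j-1}=V_j^0$ and $V_j^n=V_j^j$. It remains to sum over $j$ and use $\sum_jV_j^0=\E[OPT]$.
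\end{proof}

The following lemma completes the proof of Theorem~\ref{thm:bayes}.

\begin{lemma}[Tightness]\label{lem:tight}
There is a sequence of priors, with identically distributed unit-demand agents of budget $1$, under which every budget feasible BIC auction obtains at most $(1-1/e+o(1))\,\E[OPT]$.
\end{lemma}
\begin{proof}
Let $N\to\infty$, and set $n=N^3$, $L=N^2$ and $H=2L+1$. There are $N$ kinds of items, with $n/N$ copies of each. An agent draws $k\in[N]$ and $\lambda\in[L]^N$ uniformly and independently. Her value for an item of kind $j$ is
\[
v_{k,\lambda}(j)=H^{(N-j)L+\lambda_j}\quad\text{if }j\le k,
\]
and is zero if $j>k$. Her value for a bundle is that of its best item. Liquid welfare counts the agents with positive value. Giving items of kind $k$ to agents with parameter $k$, as far as supply allows, shows that $\E[OPT]\ge n-N\sqrt{n/N}=n(1-1/N)$.

Fix an auction and an agent. Let $y_j(k,\lambda)$ be the probability that the smallest kind in her bundle is $j$ when she reports $(k,\lambda)$. Values are non-increasing in $j$, so these probabilities determine the expected value of this report for every true type. All budgets are equal, so every misreport is affordable. Adding the two incentive constraints between types $\tau$ and $\tau'$ cancels the payments and gives
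\begin{equation}\label{eq:wmon}
\sum_l\big(v_{\tau'}(l)-v_\tau(l)\big)\big(y_l(\tau')-y_l(\tau)\big)\ge0.
\end{equation}
Take $k,k'\ge j$ and $\lambda_j<L$. Let $\tau=(k,\lambda)$ and $\tau'=(k',\lambda')$, where $\lambda'$ is $\lambda$ with its $j$th coordinate increased by one. Put $h=v_\tau(j)$. The two valuations agree on kinds below $j$, differ by $(H-1)h$ on kind $j$, and differ by at most $h$ on each later kind. The later kinds contribute at most $2h$ to~\eqref{eq:wmon}, and so
\[
y_j(\tau')\ge y_j(\tau)-\frac2{H-1}=y_j(\tau)-\frac1L.
\]
Let $\bar y_j(k)$ be the average of $y_j(k,\lambda)$ over $\lambda$ and over all agents. The event $\lambda_j=L$ has probability $1/L$, so $\bar y_j(k)\le\bar y_j(k')+2/L$ for all $k,k'\ge j$.

The supply of kind $j$ implies $\sum_{k'}\bar y_j(k')\le1$. Averaging the last bound over $k'\ge j$ gives $\bar y_j(k)\le\frac1{N-j+1}+\frac2L$ for $k\ge j$. The expected liquid welfare per agent is therefore at most
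\[
\frac1N\sum_{k=1}^N\min\Big\{1,\sum_{j\le k}\frac1{N-j+1}\Big\}+\frac{2N}L
\ \longrightarrow\ \int_0^1\min\{1,-\ln(1-z)\}\,dz=1-\frac1e.\qedhere
\]
\end{proof}

\subsection{Robustness of the Auction}
The only property of the environment that we used is that one agent's bundle can be withheld without affecting the others. The auction therefore also applies to divisible goods, including the setting of~\cite{LX15}, and to any other downward-closed feasibility constraint. Moreover, $A_0$ may be any deterministic allocation rule. The proof of Lemma~\ref{lem:ratio} shows that \emph{each} agent keeps a $1-1/e$ fraction of her expected capped value under that rule.

The incentive guarantee is somewhat stronger than BIC. Lemma~\ref{lem:invariance} can be applied to the rules after $A_j$ with the reports of agents $1,\dots,j-1$ held fixed. Truthful reporting is thus optimal for agent $j$ whatever those agents report, provided that agents $j+1,\dots,n$ are truthful.

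In Auction~\ref{auc:bayes}, a realized payment can exceed the agent's value, although it never exceeds her budget. This can be avoided with a ratio arbitrarily close to $2$. Draw $\alpha$ uniformly from $[\frac12,\frac12+\delta]$, charge $p_Z/\alpha$ with certainty, and let the buyer maximize $v(Z)-p_Z/\alpha$ over affordable options. The proofs of equilibrium existence, invariance and BIC apply unchanged. Now $p_Z\le\alpha\bar v_t(Z)$. Also $\bar v_t(Z)\ge\bar v_t(O)-p_O/\alpha$ for every $O\in\cS$: the right side is negative if $O$ is unaffordable, and otherwise the bound follows from the optimality of $Z$ and from $B\ge\bar v_t(O)$. Hence
\[
\bar v_t(Z)-p_Z+p_O\ge(1-\alpha)\Big(\bar v_t(O)-\frac{p_O}\alpha\Big)+p_O\ge\Big(\frac12-\delta\Big)\bar v_t(O),
\]
which replaces~\eqref{eq:dual}.

We make no claim of computational efficiency. The auction uses the whole prior and solves one market for each agent and each profile of the other agents.

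\section{Universally Truthful Auctions}
We now turn to the incentive notion of~\cite{LX15,FLP}. For a universally truthful auction, budget feasibility is required of each of its deterministic components.

\begin{theorem}\label{thm:universal}
For every $n\ge3$ there is a product prior on $n$ agents and $n^2\,2^{O(\sqrt{\log n})}$ items, with all budgets equal to $1$, under which every universally truthful, budget feasible auction has ratio at least $n-4$. Hence the ratio for $m$ items is at least $\sqrt m/2^{O(\sqrt{\log m})}$. Conversely, some universally truthful, budget feasible auction has prior-free ratio $160\sqrt m$ for arbitrary valuations and private budgets.
\end{theorem}

The hard prior uses a large family of \emph{projects}. Each project is a way to divide the items among the agents, and no two agents can take their shares of different projects. We prove the version of the construction that we need; compare~\cite{FPT}.

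\begin{lemma}\label{lem:bundles}
Let $n\ge2$ and $d,h\ge1$ be integers, and let $\ell=\lceil n^{1/d}\rceil$. On $2n(2\ell)^d(h+d\ell^2)$ items there are nonempty bundles $S_{i,a}$, for $i\in[n]$ and $a\in[2^{nh}]$, such that for $i\ne j$,
\[
S_{i,a}\cap S_{j,b}=\emptyset\quad\Longleftrightarrow\quad a=b.
\]
\end{lemma}
\begin{proof}
Choose distinct points $z_0,\dots,z_{n-1}\in\{0,\dots,\ell-1\}^d$ and set $\hat z_k=(z_k,\|z_k\|^2)$. Let
\begin{align*}
Q&=\{0,\dots,\ell-1\}^d\times\{0,\dots,h-1\},\\
Y&=\{0,\dots,2\ell-1\}^d\times\{0,\dots,h+d\ell^2-1\}.
\end{align*}
Then $Q+\hat z_k\subseteq Y$ for all $k$. Since $|Q|\ge nh$, we may identify the projects with distinct subsets $a\subseteq Q$. The items are the triples in $\{\pm1\}\times Y\times\mathbb Z_n$. Define
\[
f_a(y)=\sum_{k=0}^{n-1}k\cdot\mathbf 1[y-\hat z_k\in a],\qquad
S_{i,a}=\big\{(s,y,\ i+sf_a(y)\bmod n):s=\pm1,\ y\in Y\big\}.
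\]
For fixed $a$ these bundles are pairwise disjoint.

Now let $a\ne b$, and take $k\in\{1,\dots,n-1\}$ with $k\equiv j-i\pmod n$. The linear function $\phi(z,\xi)=2\langle z_k,z\rangle-\xi$ satisfies $\phi(\hat z_l)=\|z_k\|^2-\|z_l-z_k\|^2$, which is largest only at $l=k$. Let $q$ maximize $\phi$ over the symmetric difference $a\triangle b$, and put $y=q+\hat z_k$. For $l\ne k$ we have $\phi(y-\hat z_l)>\phi(q)$, so $y-\hat z_l\notin a\triangle b$. Hence $f_a(y)-f_b(y)=\pm k$. For a suitable sign $s$ we get $i+sf_a(y)\equiv j+sf_b(y)\pmod n$, which gives a common item.
\end{proof}

Set
\[
\gamma=n^{-3},\qquad\epsilon=\gamma^4,\qquad K=n\epsilon^{-n}=n^{12n+1}.
\]
We take $K$ projects from Lemma~\ref{lem:bundles}, with $d=\lceil\sqrt{\log_2n}\,\rceil$ and $h=\lceil(\log_2K)/n\rceil=O(\log n)$. Since $\ell\le2n^{1/d}$, the number of items is at most $2n^24^d(h+d\ell^2)=n^2\,2^{O(\sqrt{\log n})}$.

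Each agent gives each project an independent uniform score in $[0,1]$. She \emph{lists} the projects of score at most $\epsilon$, with smaller scores ranked higher. Her listed projects have values $2,4,6,\dots$, from the bottom of the list to the top. Agent $i$'s value for a bundle is the largest value of a listed project $a$ whose share $S_{i,a}$ it contains, or zero if there is none. Her budget is $1$. Types depend only on lists, so this is a product prior of finite support, and every list has positive probability.

An agent of positive value is \emph{served}, and she is served \emph{with} the project that determines her value. The liquid welfare is the number of served agents. By Lemma~\ref{lem:bundles}, all served agents are served with the same project.

\subsection{Consequences of Truthfulness and Budget Feasibility}
Fix a deterministic truthful, budget feasible auction. Given the other agents' lists, the \emph{menu} of agent $i$ is the set of projects with which she is served for some list of her own.

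\begin{lemma}\label{lem:menu}
An agent is served if and only if she lists a project in her menu. In that case she is served with the highest such project on her list.
\end{lemma}
\begin{proof}
By definition, she can be served only with a listed project in her menu. If she lists a project $a$ in her menu, some report gets her a bundle containing $S_{i,a}$ at a price of at most $1$. Payments are non-negative, so her value under the truthful report is at least the value of $a$ minus $1$. All values are even integers, so it is at least the value of $a$.
\end{proof}

Fix two agents, called $1$ and $2$, and fix the lists of all others. Denote the score vectors of the two agents by $u$ and $w$, and their menus by $M_1(w)$ and $M_2(u)$. We ignore ties between scores, which have probability zero.

Suppose that $w$ lists a project $c$. Let $\Up_c(w)$ and $\Down_c(w)$ be the sets of projects in $M_1(w)$ that $w$ lists above and below $c$, respectively. For $X\subseteq[K]$, define the \emph{forbidden set}
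\[
F_c(X)=\bigcup\big\{\Down_c(w):\ w\text{ lists }c\text{ and }\Up_c(w)\cap X=\emptyset\big\}.
\]
Call $X$ \emph{$c$-safe} if $X\cap F_c(X)=\emptyset$.

\begin{lemma}\label{lem:safe}
\begin{enumerate}
\item If $u$ lists $c$ and $c\in M_2(u)$, then $X=\{a:u_a<u_c\}$ is $c$-safe.
\item If $X$ is $c$-safe and $b\in F_c(X)$, then $b\notin X$, and $X'=X\cup\{b\}$ satisfies $X'\cap F_c(X')=\{b\}$. In particular, $X'$ determines both $X$ and $b$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first part, suppose that $b\in X\cap\Down_c(w)$, where $w$ lists $c$ and $\Up_c(w)\cap X=\emptyset$. Apply Lemma~\ref{lem:menu} at the profile $(u,w)$. Agent $1$ lists $b\in M_1(w)$, so she is served with some $a\in M_1(w)\cap X$. Agent $2$ lists $c\in M_2(u)$, so she is served with $c$ or with a project that she ranks higher. That project must also be $a$. Since $a\ne c$, we obtain $a\in\Up_c(w)\cap X$, a contradiction.

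For the second part, $b\notin X$ by safety. Enlarging $X$ can only shrink $F_c(X)$, so $X'\cap F_c(X')\subseteq\{b\}$. Let $w$ witness $b\in F_c(X)$. Then $b\in\Down_c(w)$, so $b\notin\Up_c(w)$, and the same $w$ witnesses $b\in F_c(X')$.
\end{proof}

\subsection{Approximation Ratio Analysis}
If both agents are served, then agent $1$'s more preferred projects form a safe set. We show that its forbidden set is unlikely to be small, and that a random set is unlikely to avoid a large forbidden set.

\begin{lemma}\label{lem:pair}
The two agents are both served with probability at most $5\gamma+K2^{-1/\gamma^2}$.
\end{lemma}
\begin{proof}
Let $\mathcal E$ be the event that both are served. When $M_1(w)\ne\emptyset$, put $k=|M_1(w)|$, let $c$ minimize $u$ over $M_1(w)$, and set
\[
x=u_c,\qquad X=\{a:u_a<x\},\qquad F=F_c(X).
\]
On $\mathcal E$, both agents are served with $c$. Thus $x\le\epsilon$, the list $w$ contains $c$, and $X$ is $c$-safe by Lemma~\ref{lem:safe}. Also $X\cap M_1(w)=\emptyset$, so $\Down_c(w)\subseteq F$. Call an outcome in $\mathcal E$ \emph{regular} if
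\[
\gamma\le xk\le1/\gamma\qquad\text{and}\qquad|\Down_c(w)|\ge\gamma k.
\]
We divide $\mathcal E$ into three parts.

\emph{Irregular outcomes.} Given $w$, the number $x$ is the minimum of $k$ uniform scores, and $c$ is uniform in $M_1(w)$. A union bound gives $\Pr[xk<\gamma]\le\gamma$, and Markov's inequality gives $\Pr[xk>1/\gamma]\le\gamma$. On $\mathcal E$, the inequality $xk\ge\gamma$ implies $k\ge\gamma/\epsilon\ge1/\gamma$. For such $k$, at most $\gamma k+1\le2\gamma k$ projects $c\in M_1(w)$ are listed by $w$ and have $|\Down_c(w)|<\gamma k$. Irregular outcomes therefore have probability at most $4\gamma$.

\emph{Regular outcomes with $x|F|\le2/\gamma$.} Fix $u$ and a candidate for $c$ among the projects that $u$ lists. These determine $x$, $X$ and $F$, without reference to $w$. In a regular outcome, $w$ lists at least $q=\lceil\gamma^2/x\rceil\ge1/\gamma^2$ projects of $F$. When $x|F|\le2/\gamma$, the probability of this is at most
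\[
\binom{|F|}q\epsilon^q\le\Big(\frac{e|F|\epsilon}q\Big)^q\le(2e\gamma)^q\le2^{-1/\gamma^2}.
\]
A union bound over the candidates gives $K2^{-1/\gamma^2}$.

\emph{Regular outcomes with $x|F|>2/\gamma$.} Here $x|F\setminus M_1(w)|>1/\gamma$, because $xk\le1/\gamma$. Condition on $w$ and on the scores of $u$ in $M_1(w)$. This fixes $c$ and $x$. The set $X$ now contains each project outside $M_1(w)$ independently with probability $x$. Write $\nu$ for its distribution, and let $\mathcal X$ be the family of $c$-safe sets $X\subseteq[K]\setminus M_1(w)$ with $x|F_c(X)\setminus M_1(w)|>1/\gamma$.

By Lemma~\ref{lem:safe}, the sets $X\cup\{b\}$ with $X\in\mathcal X$ and $b\in F_c(X)\setminus M_1(w)$ are all distinct. Each has probability $\nu(X)\,x/(1-x)\ge x\,\nu(X)$. Hence
\[
1\ge\sum_{X\in\mathcal X}\nu(X)\,x\,|F_c(X)\setminus M_1(w)|\ge\nu(\mathcal X)/\gamma.
\]
This part has probability at most $\gamma$. Adding the three bounds proves the lemma.
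\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:universal}]
For $n\ge3$ we have $K2^{-1/\gamma^2}=n^{12n+1}2^{-n^6}\le\gamma$. So under the prior, any two agents are both served with probability at most $6/n^3$. Every integer $s\ge0$ satisfies $s\le1+\binom s2$. Applying this to the number of served agents gives
\[
\E[\overline W]\le1+\binom n2\frac6{n^3}\le1+\frac3n.
\]
By averaging, the same bound holds for every universally truthful, budget feasible auction.

With probability $1-(1-\epsilon^n)^K\ge1-e^{-n}$, some project is listed by all agents, and then $OPT=n$. Thus $\E[OPT]\ge n-1$, and the ratio is at least $(n-1)/(1+3/n)\ge n-4$. For a given large $m$, take $n=\lfloor\sqrt m\,2^{-C\sqrt{\log m}}\rfloor$ with a sufficiently large constant $C$, and make the extra items worthless.
\end{proof}

\subsection{A Nearly Matching Auction}
Let $V=\max_i\bar v_i([m])$. We use the modified Vickrey auction of Lu and Xiao~\cite[Lemmas 3.2, 3.3 and 3.5, with $\mu=1$]{LX15}, applied to the bundle of all items. It is universally truthful and budget feasible for private budgets, and its expected liquid welfare is at least $\frac3{10}V$.

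Run that auction with probability $1/2$. Otherwise, put each agent in a group $G$ independently with probability $1/2$. Let $OPT'$ be the optimal liquid welfare of the agents outside $G$, who receive nothing, and price each item at $p=OPT'/(8m)$. The agents of $G$ come in a fixed order, and each buys a utility-maximizing bundle of unsold items within her budget. No buyer influences her own prices or the items available to her, so the auction is universally truthful and budget feasible.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:universal}]
If $V\ge OPT/(8\sqrt m)$, the first branch suffices. Assume otherwise, and let $(O_i)$ be an optimal allocation. The sum $\Sigma=\sum_{i\in G}\bar v_i(O_i)$ has mean $OPT/2$ and variance at most $V\cdot OPT/4$. By Chebyshev's inequality, $OPT/4\le\Sigma\le3OPT/4$ with probability at least $1/2$. On this event,
\[
\frac{OPT}{32m}\le p\le\frac{OPT}{8m}.
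\]
Let $W$ be the liquid welfare obtained. If all of $O_i$ is unsold when agent $i\in G$ comes, then $\bar v_i(x_i)\ge\bar v_i(O_i)-p|O_i|$. Indeed, the right side is negative if $O_i$ exceeds her budget, and otherwise she could have bought $O_i$.

The number of remaining agents of $G$ is at most the number of items sold, since the $O_i$ are disjoint. Revenue is at most $W$, so this number is at most $W/p$. Each of these agents contributes at most $V$ to $\Sigma$. Therefore
\[
\frac{OPT}4\le\Sigma\le W+pm+\frac{VW}p\le(1+4\sqrt m)W+\frac{OPT}8.
\]
Thus $W\ge OPT/(40\sqrt m)$ with overall probability at least $1/4$.
\end{proof}

Our lower bound uses truthfulness for every outcome of the auction's coins. It does not cover auctions that are dominant-strategy truthful only in expectation over those coins. Their best ratio under product priors lies between the bounds of Theorems~\ref{thm:bayes} and~\ref{thm:universal}, and we leave it open.

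\end{document}
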